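\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\bd{\mathbf{d}}
\def\be{\mathbf{e}}
\def\CT{C^{\Theta}}
\def\id{\,\mathrm{d}}
\def\Mb{\overline{\mathcal{M}}}
\allowdisplaybreaks

\keywords{intersection numbers, Br\'ezin--Gross--Witten numbers, inverse factorial expansions, error bounds}
\subjclass[2020]{14H10, 37K10, 41A60, 05A20}

\begin{document}

\title[Monotonicity and nesting of intersection numbers]{Monotonicity and nesting of intersection numbers\\ on the moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Norbury, Yang and Zagier conjectured that the normalised Br\'ezin--Gross--Witten numbers of a given genus increase strictly when their indices are ordered first by length and then lexicographically. We prove this conjecture, and hence their nesting conjecture, in every genus. We also prove the nesting property for Witten's $\psi$-class intersection numbers, which gives sharp upper and lower bounds in every genus. Both results come from terminating inverse factorial expansions for the differences of these numbers, together with explicit error bounds.
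\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper, we compare the sizes of intersection numbers of the same genus on the moduli spaces $\Mb_{g,n}$ of stable curves. For a tuple $\bd=(d_1,\ldots,d_n)$ of non-negative integers, the numbers in question are
\[
\langle\tau_\bd\rangle^\Theta=\int_{\Mb_{g,n}}\Theta_{g,n}\,\psi_1^{d_1}\cdots\psi_n^{d_n},\qquad
\langle\tau_\bd\rangle=\int_{\Mb_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n},
\]
where $\Theta_{g,n}$ is Norbury's class \cite{Norbury}. The genus is determined by $\sum d_j=g-1$ in the first case and by $\sum(d_j-1)=3g-3$ in the second. These numbers are the Taylor coefficients of the logarithms of two tau functions of the KdV hierarchy: the Br\'ezin--Gross--Witten (BGW) tau function \cite{CGG} and the Witten--Kontsevich tau function \cite{Witten,Kontsevich}.

We first fix the normalisations. Put $w(\bd)=\sum(2d_j+1)$ and $X=X(\bd)=2g-2+n$, so that $X=w(\bd)$ in the first case and $X=w(\bd)/3$ in the second. Following \cite{GNYZ,GYZ}, let
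\begin{equation}\label{Cdef}
\CT(\bd)=\frac{2^{2g-1}\prod_j(2d_j+1)!!}{\Gamma(X)}\langle\tau_\bd\rangle^\Theta,\qquad
C(\bd)=\frac{2^{2g}\prod_j(2d_j+1)!!}{3^X\,\Gamma(X)}\langle\tau_\bd\rangle .
\end{equation}
Both are positive and symmetric in the entries, and
\begin{equation}\label{dilaton}
\CT(0,\bd)=\CT(\bd),\qquad C(1,\bd)=C(\bd).
\end{equation}
Hence, for $g\ge2$, $\CT$ is a function on the partitions of $g-1$. The basic values of $C$ are those on \emph{primitive} tuples, whose entries are all at least $2$. Inside a tuple, $a^k$ stands for $k$ entries equal to $a$. The one-point numbers are known to be
\begin{equation}\label{onepoint}
c_g^\Theta=\CT(g-1)=g\left(\frac{(2g-1)!!}{(2g)!!}\right)^2,\qquad
c_g=C(3g-2)=\frac{2g-1}{6g}\prod_{i=1}^{g-1}\left(1-\frac1{36i^2}\right).
\end{equation}
Both sequences increase to $1/\pi$. We also write $\bar c_g=C(2^{3g-3})$ for $g\ge2$, and $\bar c_1=c_1$.

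The earlier work on the size of these numbers is as follows. Zograf \cite{Zograf} found a closed formula for the differences of Witten's two-point numbers. Delecroix, Goujard, Zograf and Zorich deduced sharp bounds for $n=2$ from it \cite{DGZZ2}, and gave a lower bound for general $n$ \cite{DGZZ1}. Aggarwal \cite{Aggarwal} determined the large-genus behaviour of $\langle\tau_\bd\rangle$ for $n=o(\sqrt g)$. Schmitt \cite{Schmitt} located the extrema of the unnormalised numbers $\langle\tau_\bd\rangle$ for fixed $g$ and $n$. Guo, Norbury, Yang and Zagier \cite{GNYZ} and Guo, Yang and Zagier \cite{GYZ} proved, respectively, that
\begin{equation}\label{uniform}
\CT(\bd)=\frac1\pi+\mathcal O\!\left(\frac1g\right),\qquad C(\bd)=\frac1\pi+\mathcal O\!\left(\frac1g\right),
\end{equation}
uniformly over all $\bd$ in the first case and over all primitive $\bd$ in the second. The first of these estimates has since been applied to super Weil--Petersson volumes \cite{HLX}.

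The tables in \cite{GNYZ} show a much finer pattern. Write partitions with their parts in non-decreasing order, and let $\bd\prec\bd'$ if $\bd$ has fewer parts than $\bd'$, or if the numbers of parts agree and $d_i<d_i'$ at the first place where the two differ. The \emph{monotonicity conjecture} of \cite{GNYZ} states that, in each genus, $\CT$ is strictly increasing for $\prec$. The weaker \emph{nesting conjecture} states that its extreme values occur at $(g-1)$ and $(1^{g-1})$. Neither follows from \eqref{uniform}: the error term is as large as the whole range of values, whereas the gaps between neighbouring values can be exponentially small in $g$. Our first theorem settles both conjectures.

\begin{theorem}\label{thm1}
Let $g\ge2$, and let $\bd$ and $\bd'$ be partitions of $g-1$. If $\bd\prec\bd'$, then $\CT(\bd)<\CT(\bd')$. In particular,
\[
\CT(g-1)\le \CT(\bd)\le \CT(1^{g-1}).
\]
\end{theorem}

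Lexicographic monotonicity fails for Witten's numbers already in genus three (see Table \ref{table1}). The counterpart of the nesting conjecture (cf.\ \cite{GYZ}) does hold.

\begin{theorem}\label{thm2}
Let $\bd$ be a primitive tuple of genus $g\ge2$. Then
\[
C(3g-2)\le C(\bd)\le C(2^{3g-3}),
\]
with equality only for $\bd=(3g-2)$ and $\bd=(2^{3g-3})$, respectively.
\end{theorem}

We know of no earlier proof of either theorem. Together with \eqref{onepoint}, \eqref{CTbounds} and \eqref{cbar}, they make \eqref{uniform} explicit:
\[
1-\frac1{4g}<\pi\,\CT(\bd)<1,\qquad 1-\frac1{2g}<\pi\,C(\bd)<1\quad(\bd\text{ primitive}).
\]

Our strategy has a parallel in Nemes' treatment of Jacobi functions of large degree \cite{Nemes}. He expresses the function through a product of two modified Bessel functions and multiplies their expansions. The outcome is an inverse factorial series, and the size and sign of its remainder are controlled by estimates for the two factors separately. Our argument has two steps.

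(i) The resolvent series $1+\sum_{a\ge0}r_a\lambda^{-a-1}$ of the KdV hierarchy reduces, at the origin of the times, to the large-$\xi$ expansion of $2\xi I_\mu(\xi)K_\mu(\xi)$. Here $(\mu,\xi)=(0,\lambda^{1/2})$ in the BGW case and $(\mu,\xi)=(\frac13,\frac13\lambda^{3/2})$ in Witten's case. The difference of two neighbouring intersection numbers is a coefficient of a bilinear expression in two such series. It therefore has a terminating inverse factorial expansion, whose coefficients are products of two normalised numbers of lower genus.

(ii) By induction on the genus, each of these two factors lies in a short interval. This gives a \emph{relative} error bound for the difference, however small the difference may be.

The expansions and their error bounds are stated in Section \ref{bounds}. Theorems \ref{thm1} and \ref{thm2} are deduced from them in Section \ref{mainproofs}. Section \ref{expproof} establishes the expansions, and Sections \ref{BGWproof} and \ref{WKproof} establish the bounds. Section \ref{numerics} contains numerical values.

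\section{Expansions and error bounds}\label{bounds}

A sum over $I\sqcup J=\be$ runs over all ways of distributing the labelled entries of $\be$ between two possibly empty tuples $I$ and $J$. The number of entries of $I$ is denoted by $|I|$.

\begin{theorem}\label{expthm}
\textup{(i)} Let $a,b\ge0$, let $\be$ be any tuple, and put $X=w(a+1,b,\be)$ and $\phi(s)=(X-2-2s)\,s!\,\Gamma(X-1-s)$. Then
\begin{equation}\label{BGWexp}
\CT(a+1,b,\be)-\CT(a,b+1,\be)=\frac{2}{\Gamma(X+1)}\sum_{I\sqcup J=\be}\phi(w(a,I))\,\CT(a,I)\,\CT(b,J).
\end{equation}

\textup{(ii)} Let $(2,b,\be)$ be a primitive tuple of genus $g$. Put $X=2g+|\be|$, $s(I)=\sum_{e\in I}(e-1)$ and
\[
\omega_k=\omega_{X-1-k}=k!\,\frac{\Gamma(X-k)}{\Gamma(X-1)}=(X-1)\binom{X-1}{k}^{-1}.
\]
Then
\begin{equation}\label{WKexp}
X(X-1)\big(C(2,b,\be)-C(b+1,\be)\big)=\sum_{I\sqcup J=\be}T(I,J),
\end{equation}
where, with $h$ an integer,
\[
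T(I,J)=\begin{cases}
2\,\omega_{2h+|I|+1}\,C(0^3,I)\,C(0^2,b,J) & \text{if }\ s(I)=3h\quad\text{\textup{(type A)}},\\[2pt]
-2\,\omega_{2h+|I|}\,C(0^2,I)\,C(0^3,b,J) & \text{if }\ s(I)=3h-1\quad\text{\textup{(type B)}},\\[2pt]
(k'-k)\binom{X-2}{k}^{-1}C(0,I)\,C(0,b,J) & \text{if }\ s(I)=3h-2\quad\text{\textup{(type C)}}.
\end{cases}
\]
In the last line, $k=2h-1+|I|$ and $k'=X-2-k=2(g-h)-1+|J|$. The first factor $C$ has genus $h$. The second has genus $g-1-h$ for types A and B, and $g-h$ for type C.
\end{theorem}

For empty $\be$, these expansions reduce to known two-point formulae \cite{GNYZ,Zograf}.

The next theorem bounds the error made when every factor $\CT$ on the right of \eqref{BGWexp} is replaced by $1/\pi$. Define
\[
M(\bd)=\int_0^1\frac{\prod_j(1+t^{2d_j+1})}{(1+t)^{w(\bd)+2}}\id t .
\]
With $\alpha=2a+1$, $\beta=2b+1$ and $X=w(a+1,b,\be)$, we have
\begin{equation}\label{Mdiff}
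M(a,b+1,\be)-M(a+1,b,\be)=\int_0^1\frac{(1-t^2)(t^\alpha-t^\beta)\prod_j(1+t^{2e_j+1})}{(1+t)^{X+2}}\id t,
\end{equation}
which is positive if $a<b$.

\begin{theorem}\label{BGWthm}
Let $0\le a<b$, and suppose that $(a,\be)$ has at most one zero entry. Then
\[
\CT(a+1,b,\be)-\CT(a,b+1,\be)=\frac{2\kappa}{\pi^2}\big(M(a,b+1,\be)-M(a+1,b,\be)\big),
\]
where $\kappa=\kappa(a,b,\be)$ satisfies $0.62<\kappa<1.08$.
\end{theorem}

For $a<b$, we call the replacement of two entries $(a,b+1)$ by $(a+1,b)$ a \emph{levelling}. Since zeros in $\be$ can be deleted by \eqref{dilaton}, Theorem \ref{BGWthm} shows that every levelling increases $\CT$.

Since $C(0^3)=\frac13$, the first term of \eqref{WKexp} is $T(\emptyset,\be)=\frac23C(0^2,b,\be)$. It determines the sign of the sum.

\begin{theorem}\label{WKthm}
Let $(2,b,\be)$ be a primitive tuple of genus $g\ge4$, and write the right-hand side of \eqref{WKexp} as $T(\emptyset,\be)+R$. Then
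\[
T(\emptyset,\be)>0.193,\qquad R>-0.193 .
\]
In particular, $C(2,b,\be)>C(b+1,\be)$.
\end{theorem}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{mainproofs}

The proof of Theorem \ref{thm1} requires an integral inequality.

\begin{lemma}\label{lemma1}
Let $k\ge1$, let $\alpha$ be a positive odd integer, and put $\gamma=\alpha+2$,
\[
f(t)=\frac{t^\gamma(1+t^\gamma)^k}{(1+t)^{(k+2)\gamma}},\qquad
\chi(t)=\frac{t^2(1+t^\alpha)}{(1-t^2)(1+t^\gamma)}=\frac{t^2}{1-t^2}+\frac{t^\gamma}{1+t^\gamma}.
\]
Then the integrals
\[
G=\int_0^1\frac{(1-t)^2}{t^2}f(t)\id t,\qquad L=k\int_0^1\chi(t)\frac{(1-t)^2}{t^2}f(t)\id t
\]
satisfy $L\le\frac47G$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{fprime}
\frac{f'(t)}{\gamma}=\left(\frac{1-t}{t(1+t)}-k\,\frac{1-t^{\alpha+1}}{(1+t)(1+t^\gamma)}\right)f(t).
\end{equation}
Let $A(t)=(1+t^\alpha)/(1+t+\cdots+t^\alpha)$. This function is non-increasing on $[0,1]$. Indeed, for $0\le j\le\alpha$ and $t=\mathrm e^{-2x}$, the quotient $(t^j+t^{\alpha-j})/(1+t^\alpha)=\cosh((\alpha-2j)x)/\cosh(\alpha x)$ is non-decreasing in $t$. Moreover,
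\[
A=1-t+\varepsilon t,\qquad\text{where}\quad 0\le\varepsilon=\frac{t^{\alpha-1}}{1+t^2+\cdots+t^{\alpha-1}}\le\frac2{\alpha+1}\le\frac3\gamma .
\]
Integration by parts shows that $\int_0^1Af'\id t\ge0$. By \eqref{fprime}, this means that
\[
L\le\int_0^1q(t)\,(1-t+\varepsilon t)\frac{f(t)}{t^2}\id t,\qquad q(t)=\frac{t(1-t)}{1+t}.
\]
On $[0,1]$, the maximum of $q(t)$ is $3-2\sqrt2<\frac3{14}$, and that of $tq(t)$ is $\frac12(5\sqrt5-11)<\frac2{21}$. Thus
\begin{equation}\label{Lbound}
L\le\frac27\int_0^1\left(\frac34(1-t)+\frac\varepsilon3\right)\frac{f(t)}{t^2}\id t .
\end{equation}
Next, we multiply \eqref{fprime} by $(1-t^2)/t$ and integrate by parts. This gives
\[
G=\int_0^1\left(k\,\frac{t(1-t)(1-t^{\alpha+1})}{1+t^\gamma}+\frac{1+t^2}{\gamma}\right)\frac{f(t)}{t^2}\id t
\ge\int_0^1\left(\frac{t(1-t)^2}{A}+\frac{\varepsilon(1+t^2)}3\right)\frac{f(t)}{t^2}\id t .
\]
Here $(1-t)^2/A\ge 1-t-\frac14A=\frac34(1-t)-\frac14\varepsilon t$. Adding the integral that defines $G$, we find
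\[
2G\ge\int_0^1\left((1-t)\left(1-\frac t4\right)+\varepsilon\left(\frac13+\frac{t^2}{12}\right)\right)\frac{f(t)}{t^2}\id t .
\]
The right-hand side is at least the integral in \eqref{Lbound}, and the lemma follows.
\end{proof}

We now prove Theorem \ref{thm1}. Let $\bd\prec\bd'$, and prefix zeros to $\bd$ until the two tuples have the same length. Their sums agree, so for some $k\ge0$ and $a\ge0$ we can write
\[
\bd=(\be,a,x_0,\ldots,x_k),\qquad \bd'=(\be,y_0,\ldots,y_{k+1}),\qquad y_i\ge a+1,
\]
where $\be$ has no zero entry. Define $b\ge a+1$ by $\sum y_i=(k+1)(a+1)+b$, and put
\[
\bd^0=(\be,a,(a+1)^k,b+1),\qquad \bd^1=(\be,(a+1)^{k+1},b).
\]
Moving units from the last entry of $\bd^1$ to the preceding ones produces $\bd'$ by levellings. Hence, by Theorem \ref{BGWthm},
\[
\CT(\bd')-\CT(\bd^0)\ge \CT(\bd^1)-\CT(\bd^0)>0.62\cdot\frac2{\pi^2}\big(M(\bd^0)-M(\bd^1)\big)>0 .
\]
Since $\sum x_i>(k+1)(a+1)$ and levellings only increase $\CT(\bd)$, we may assume that $a+1\le x_0\le\cdots\le x_k$. Then $\bd$ arises from $\bd^0$ by levellings among the last $k+1$ entries, and each intermediate tuple has at most one zero. Therefore
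\[
\CT(\bd)-\CT(\bd^0)\le1.08\cdot\frac2{\pi^2}\big(M(\bd^0)-M(\bd)\big).
\]
As $1.08\cdot\frac47<0.62$, it remains to show that
\begin{equation}\label{goal}
M(\bd^0)-M(\bd)\le\tfrac47\big(M(\bd^0)-M(\bd^1)\big).
\end{equation}

If $k=0$, then $\bd=\bd^0$. Suppose that $k\ge1$, and put $\alpha=2a+1$, $\beta=2b+1$ and $\gamma=\alpha+2$. By \eqref{Mdiff}, $M(\bd^0)-M(\bd^1)=\int_0^1W(t)\id t$, where
\[
W(t)=\frac{(1-t)^2}{t^2}f(t)\,Q(t),\qquad
Q(t)=\frac{1-t^{\beta-\alpha}}{(1-t)(1+t)^{\beta-\alpha-1}}\prod_j\frac{1+t^{2e_j+1}}{(1+t)^{2e_j+1}} .
\]
We pass from $\bd^0$ to $\bd$ in $k$ steps, each raising one entry $a+1$ to its final value at the expense of the last entry. In such a step, two exponents $(\gamma,\eta+\xi-\gamma)$ in the integrand of $M$ become $(\xi,\eta)$, where $\xi\ge\gamma$ and $\gamma\le\eta\le\beta+2$. The product of the two corresponding factors decreases by
\[
(1-t^{\xi-\gamma})(t^\gamma-t^\eta)\le t^2(t^\alpha-t^\beta).
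\]
Apart from those belonging to $\be$, the other factors in the numerator have product at most $(1+t^\alpha)(1+t^\gamma)^{k-1}$. Consequently,
\[
M(\bd^0)-M(\bd)\le k\int_0^1\chi(t)W(t)\id t .
\]
The function $Q$ is a product of factors of the form
\[
\frac{1-2t\cos\theta+t^2}{(1+t)^2}=1-\frac{2(1+\cos\theta)\,t}{(1+t)^2},
\]
so it is non-negative and non-increasing on $[0,1]$, whereas $\chi$ is increasing. Chebyshev's integral inequality for the measure $t^{-2}(1-t)^2f(t)\id t$ now gives
\[
k\int_0^1\chi W\id t\le\frac LG\int_0^1W\id t .
\]
By Lemma \ref{lemma1}, this proves \eqref{goal}, and with it Theorem \ref{thm1}.

We turn to Theorem \ref{thm2}. For $g=2$ and $g=3$, it can be read off from Table \ref{table1}. For $g\ge4$, Theorem \ref{WKthm} shows that $C$ increases whenever an entry $b+1\ge3$ is replaced by $(2,b)$. Repeating this operation leads to $(2^{3g-3})$, which proves the upper bound.

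The proof of the lower bound does not use Section \ref{bounds}. Let $j\in\{1,2,3\}$, let $\bd$ be non-empty with all entries at least $2$, and put $X=X(0^j,\bd)$. The string equation reads
\begin{equation}\label{string}
C(0^j,\bd)=\left(1+\frac{3-j}{3(X-1)}\right)\sum_i\frac{2d_i+1}{w(\bd)}\,C(0^{j-1},d_1,\ldots,d_i-1,\ldots,d_n).
\end{equation}
The sum is a weighted mean over tuples of the same genus with exactly $j-1$ zeros. Before applying \eqref{string}, we always delete entries equal to $1$, which can only lower $X$.

We use induction on $g$, and then on $n$. Let $\bd=(d_1,\be)$ be primitive of genus $g\ge4$, with smallest entry $d_1$, and put $X=X(\bd)$. For $n=2$, we quote from \cite[\S4]{DGZZ2} the inequality $C(k,3g-1-k)>C(1,3g-2)$, valid for $2\le k\le3g-3$. Let $n\ge3$. Dropping the non-negative quadratic terms from the Virasoro recursion \cite{DVV} gives
\[
3(X-1)\,C(\bd)\ge\sum_{j=2}^n(2d_j+1)\,C(d_2,\ldots,d_j+d_1-1,\ldots,d_n)+2S,\qquad S=\sum_{a+b=d_1-2}C(a,b,\be).
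\]
Each $C$ in the first sum is at least $c_g$, and $\sum_{j\ge2}(2d_j+1)+2(d_1-1)=3(X-1)$. It is therefore enough to prove that $S>(d_1-1)c_g$. By \eqref{onepoint}, $c_g/c_{g-1}<1+1/(g(2g-3))$. The terms of $S$ have genus $g-1$, so the induction hypothesis and \eqref{string} yield
\[
\frac{S}{c_{g-1}}\ge\begin{cases}1+\dfrac1{X-2} & \text{if }\ d_1=2,\\[8pt] d_1-1+\dfrac4{3(X-2)} & \text{if }\ d_1\ge3.\end{cases}
\]
In the first case, the claim follows from $X-2\le5g-7\le g(2g-3)$. In the second, it follows from
\[
3(X-2)(d_1-1)\le 9(g-1)\frac{2g-4+n}{n}\le3(g-1)(2g-1)\le4g(2g-3).
\]
This completes the proof of Theorem \ref{thm2}.

\section{Proof of Theorem \ref{expthm}}\label{expproof}

Let $F(t_0,t_1,\ldots)$ be the generating series, summed over all genera, whose partial derivatives at the origin are the numbers $\langle\tau_\bd\rangle^\Theta$ or $\langle\tau_\bd\rangle$. Put $\nabla_a=(2a+1)!!\,\partial/\partial t_a$, denote $\nabla_0$ by a prime and $\nabla_1$ by a dot, and let
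\[
u=F'',\qquad r_a=\nabla_aF',\qquad \Omega_{a,b}=\nabla_a\nabla_bF .
\]
We use the KdV property in its standard form (see, e.g., \cite{DYZ}). Each $\Omega_{a,b}$ is a universal polynomial in $u,u',u'',\ldots$ without constant term, the $\nabla_a$ act as commuting derivations on such polynomials, and
\begin{equation}\label{Lenard}
r_0=u,\qquad r_1=\tfrac32u^2+\tfrac14u'',\qquad r_{a+1}'=\mathcal Kr_a,\qquad \mathcal Ky=\tfrac14y'''+2uy'+u'y .
\end{equation}
Such a polynomial is determined by its derivative, so no constants of integration appear below.

Let $E=\Omega_{a+1,b}-\Omega_{a,b+1}$. Since $\nabla_bu=r_b'$, applying $\nabla_b$ to the recursion in \eqref{Lenard} gives
\[
\Omega_{a+1,b}''=\mathcal K\Omega_{a,b}'+2r_a'r_b'+r_ar_b'' .
\]
We subtract the same equation with $a$ and $b$ interchanged, and integrate. The result is the classical identity
\begin{equation}\label{idA}
E'=r_ar_b'-r_a'r_b .
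\end{equation}
Furthermore, $\dot r_a=\nabla_ar_1=3ur_a'+\frac14r_a'''$. Applying $\nabla_1$ to \eqref{idA}, we obtain
\[
\dot E'-(r_a\dot r_b-\dot r_ar_b)'=2(\dot r_ar_b'-r_a'\dot r_b)=\tfrac12(r_a'''r_b'-r_a'r_b'''),
\]
and hence
\begin{equation}\label{idB}
\dot E=\tfrac12r_a''r_b'-\tfrac12r_a'r_b''+(r_a\dot r_b-\dot r_ar_b).
\end{equation}

Write $\nabla_\bd=\prod_j\nabla_{d_j}$. In the BGW case, $\nabla_\bd F(0)=2^{1-2g}\,\Gamma(w(\bd))\,\CT(\bd)$. Apply $\nabla_\be$ to \eqref{idA} and evaluate at the origin. By \eqref{dilaton}, the left-hand side is $2^{1-2g}X!$ times the difference in \eqref{BGWexp}. Let $s=w(a,I)$ and $s'=w(b,J)=X-2-s$. The genera of $(a,I)$ and $(b,J)$ add up to $g$, so the splitting $(I,J)$ contributes
\[
2^{2-2g}(s'-s)\,s!\,s'!\,\CT(a,I)\,\CT(b,J)
\]
to the right-hand side. This proves (i).

In Witten's case, $\nabla_\bd F(0)=3^{X(\bd)}4^{-g}\,\Gamma(X(\bd))\,C(\bd)$ when $3$ divides $w(\bd)$, and it is zero otherwise. An additional $\nabla_1$ multiplies this value by $3X(\bd)$. Apply $\nabla_\be$ to \eqref{idB} with $a=1$. The left-hand side becomes
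\[
3^{X+1}4^{-g}X!\,\big(C(2,b,\be)-C(b+1,\be)\big).
\]
The three terms on the right involve, respectively, the pairs of tuples
\[
(0^3,1,I),\ (0^2,b,J);\qquad (0^2,1,I),\ (0^3,b,J);\qquad (0,1,I),\ (0,b,J).
\]
They are non-zero only for $s(I)=3h$, $3h-1$ and $3h-2$, respectively. Let $X_1$ and $X_2$ be the values of $X(\cdot)$ for the two tuples of a pair. For the first two pairs, the genera add up to $g-1$, $X_1+X_2=X+1$, and $X_1-1$ equals $2h+|I|+1$ and $2h+|I|$, respectively. The product of the two values of $C$ then has coefficient $\pm2\cdot3^{X+1}4^{-g}\,\Gamma(X_1)\Gamma(X_2)$. For the third pair, the genera add up to $g$ and $(X_1,X_2)=(k+1,k'+1)$, so the coefficient is $3^{X+1}4^{-g}(k'-k)\,k!\,k'!$. Division by $3^{X+1}4^{-g}(X-2)!$ proves (ii).

\section{Proof of Theorem \ref{BGWthm}}\label{BGWproof}

We begin with the bounds
\begin{equation}\label{CTbounds}
\CT(\bd)<\frac1\pi,\qquad c_g^\Theta>\frac1\pi\left(1-\frac1{4g}\right).
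\end{equation}
Applying $\nabla_\bd$ to $r_1'=\frac14u'''+3uu'$ at the origin and dropping the last term gives $\CT(1,\bd)>\CT(\bd)$. Thus $\CT(1^k,\bd)$ increases with $k$, and its limit is $1/\pi$ by \eqref{uniform}. For the second bound, note that $c_g^\Theta/(1-\frac1{4g})$ decreases to $1/\pi$, since the ratio of consecutive terms is $1-1/(16g^3+12g^2)$.

The theorem is proved by induction on the genus $g$ of $(a+1,b,\be)$. Every tuple of genus $h$ arises from $(0,\ldots,0,h-1)$ by levellings. Hence, for $h<g$, all values of $\CT$ in genus $h$ are at least $c_h^\Theta$. This applies to each factor on the right of \eqref{BGWexp}. Since $b\ge1$, the products $P(I,J)=\pi^2\,\CT(a,I)\,\CT(b,J)$ satisfy
\begin{equation}\label{Prange}
0.693<\pi^2c_1^\Theta c_2^\Theta=\tfrac{9}{128}\pi^2\le P(I,J)<1 .
\end{equation}

Put $Y=X-2$. By the beta integral,
\[
\phi(s)=X!\int_0^1p^s(1-p)^{Y-s}(1-2p)\id p .
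\]
We sum over $I$, fold the integral at $p=\frac12$ and substitute $p=t/(1+t)$. Comparison with \eqref{Mdiff} gives
\[
\sum_{I\sqcup J=\be}\phi(w(a,I))=X!\,\big(M(a,b+1,\be)-M(a+1,b,\be)\big).
\]
Thus $\kappa$ is the mean of the numbers $P(I,J)$ with the weights $\phi(w(a,I))$. These weights have both signs, so we combine $(I,J)$ with $(J,I)$.

Suppose that $w(I)\le w(J)$, and write $s=w(a,I)$, $\tilde s=w(b,I)$, $P=P(I,J)$ and $\tilde P=P(J,I)$. Then $s<Y/2$ and $\tilde s\ge s+2$. The function $\phi$ is positive and decreasing on the integers in $[0,Y/2)$, and $\phi(Y-x)=-\phi(x)$. The pair therefore has the positive total weight $\phi(s)-\phi(\tilde s)$, and it suffices to prove that
\begin{equation}\label{pair}
0.62<\frac{\phi(s)P-\phi(\tilde s)\tilde P}{\phi(s)-\phi(\tilde s)}<1.08 .
\end{equation}
If $\tilde s\ge Y/2$, the quotient is a convex combination of $P$ and $\tilde P$, and \eqref{Prange} applies.

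Let $\tilde s<Y/2$, and put $\sigma=s+2\ge3$ and $v=Y-2s-4>0$. Each of the four tuples occurring in $P$ and $\tilde P$ has $w\ge s$ and at most one zero, so its genus is at least $\sigma/3$. By \eqref{CTbounds}, $P$ and $\tilde P$ both lie between $1-\frac3{2\sigma}$ and $1$. On the other hand,
\[
\frac{\phi(s)}{\phi(\tilde s)}\ge\frac{\phi(s)}{\phi(s+2)}
\ge\left(1+\frac4v\right)\left(1+\frac{v+2}\sigma\right)^2
\ge1+\frac4v+\frac{2v}\sigma+\frac{12}\sigma
\ge1+\frac{\sqrt{32\sigma}+12}\sigma>1+\frac{21}\sigma .
\]
The quotient in \eqref{pair} thus differs from $P$ by
\[
\frac{|P-\tilde P|}{\phi(s)/\phi(\tilde s)-1}\le\frac3{2\sigma}\cdot\frac\sigma{21}=\frac1{14}.
\]
Together with \eqref{Prange}, this yields \eqref{pair} and completes the induction.

\section{Proof of Theorem \ref{WKthm}}\label{WKproof}

We first estimate the factors that occur in \eqref{WKexp}. The lower bound in Theorem \ref{thm2} was proved independently and may be used here.

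\begin{lemma}\label{lemma2}
Let $h\ge0$. If $h\ge2$, assume that the upper bound in Theorem \ref{thm2} holds in genus $h$. Let $(0^j,\bd)$ have genus $h$, where $1\le j\le3$ and $\bd$ has no zero entry. Then
\[
0.27<C(0^j,\bd)<0.35 .
\]
Moreover, $C(0^j,\bd)\le\frac13$ if $j=1$ or $h\le1$, and $C(0^j,\bd)>0.29$ if $j=2$ and $h\ge3$.
\end{lemma}

\begin{proof}
In genus zero, the only value is $\frac13$. Let $h\ge1$. By \eqref{string}, the values with $j=3$ are means of values with $j=2$, so we need only treat $j\le2$. After the entries equal to $1$ have been deleted, $2h\le X\le5h-3$ for $j=1$, and $2h+1\le X\le5h-1$ for $j=2$. Let $m_j^-$ and $m_j^+$ be the least and greatest values of $C(0^j,\bd)$ in genus $h$. Then \eqref{string} gives
\begin{equation}\label{mbounds}
\begin{aligned}
m_1^-&\ge\left(1+\tfrac2{15h-12}\right)c_h, &\qquad m_2^-&\ge\left(1+\tfrac1{15h-6}\right)m_1^-,\\
m_1^+&\le\left(1+\tfrac2{6h-3}\right)\bar c_h, &\qquad m_2^+&\le\left(1+\tfrac1{6h}\right)m_1^+ .
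\end{aligned}
\end{equation}
All the stated lower bounds follow from $c_1=\frac16$, $c_2=\frac{35}{144}$, $c_3>0.268$, $c_4>0.280$, $c_5>0.288$, and $c_h>0.293$ for $h\ge6$.

For the upper bounds, let $p_h=C(0^2,2^{3h-1})$. By \eqref{string},
\[
p_h=\frac{(15h-5)(15h-10)}{(15h-6)(15h-12)}\,\bar c_h\ge\frac{5h}{5h-1}\,\bar c_h,
\]
and $p_h\to1/\pi$ by \eqref{uniform}. When only $t_0$ and $t_2$ are non-zero, the string equation and \eqref{Lenard} give the Painlev\'e equation $u=t_0+t_2(\frac12u^2+\frac1{12}u'')$. We compare Taylor coefficients, drop the contribution of $u^2$ and use \eqref{string} twice. For $h\ge2$, this yields
\[
p_h\ge\frac{15h-5}{15h-6}\,C(0^4,2^{3h-2})=\frac{(15h-5)(15h-10)}{(15h-6)(15h-9)}\,p_{h-1}\ge\left(1-\frac4{225h(h-1)}\right)p_{h-1}.
\]
Iterating, we obtain $1/\pi\ge(1-\frac4{225h})p_h$, and therefore
\begin{equation}\label{cbar}
\bar c_h\le\frac1\pi\left(1-\frac1{5h}\right)\left(1-\frac4{225h}\right)^{-1}.
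\end{equation}
For $h\ge4$, this implies $\bar c_h<0.32(1-\frac1{5h})$. By \eqref{mbounds},
\[
m_1^+<0.32\left(1+\frac{4h+1}{15h(2h-1)}\right)<\frac13,\qquad m_2^+<\frac{25}{72}<0.35 .
\]
For $h=3$, Table \ref{table1} and \eqref{mbounds} give $m_1^+<0.329$ and $m_2^+<0.348$. For $h=2$, we have $C(0,5)=\frac{11}9c_2<0.3$, and all other tuples with $j=1$ have $X\ge5$. Hence $m_1^+\le\frac76\bar c_2<0.316$ and $m_2^+<0.343$. For $h=1$, we have $m_1^+=\frac5{18}$ and $m_2^+\le\frac{35}{108}$.
\end{proof}

We prove Theorem \ref{WKthm} by induction on $g\ge4$. As in Section \ref{mainproofs}, the induction hypothesis and Table \ref{table1} give the upper bound of Theorem \ref{thm2} in all lower genera. Every factor on the right of \eqref{WKexp} has genus less than $g$, so Lemma \ref{lemma2} applies to it. In particular,
\[
T(\emptyset,\be)>\tfrac23\cdot0.29>0.193 .
\]

By the \emph{weight} of a term we mean the absolute value of the coefficient in front of its two factors $C$. Let $n=|\be|$, and let $n_2$ and $n_3$ be the numbers of entries of $\be$ equal to $2$ and to $3$. Since $s(\be)=3g-3-b$, we have
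\[
n_2+n_3\le n\le3g-3-b,\qquad n=X-2g\le X-8,\qquad X\le5g-5 .
\]
Note also that
\[
\omega_3=\frac6{(X-2)(X-3)},\qquad\omega_4=\frac{4\,\omega_3}{X-4},\qquad\omega_5=\frac{5\,\omega_4}{X-5}.
\]
The sub-tuples $I$ with a prescribed value of $s(I)$ form an antichain. By the LYM inequality \cite{Lubell},
\begin{equation}\label{LYM}
\sum_{s(I)=m}\binom n{|I|}^{-1}\le1\qquad\text{for every }m.
\end{equation}

\emph{Terms of type B.} Here $1\le h\le g-2$. We call such a term \emph{outer} if $h=1$ or $h=g-2$, and \emph{inner} otherwise. The outer terms with $h=1$ have $I=(3)$ or $(2,2)$, with weights $2\omega_3$ and $2\omega_4$. Those with $h=g-2$ have $(b,J)=(4)$, $(3,2)$, $(2,3)$ or $(2,2,2)$, with weights $2\omega_3$, $2\omega_4$, $2\omega_4$ and $2\omega_5$. For an inner term, Vandermonde's identity gives
\[
\binom{X-1}{2h+|I|}\ge\binom n{|I|}\binom{2g-1}{2h}\ge\binom n{|I|}\binom{2g-1}4 .
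\]
By \eqref{LYM}, the total weight of the inner terms is at most
\begin{equation}\label{inner}
2(5g-6)(g-4)\binom{2g-1}4^{-1}<0.31 .
\end{equation}
Indeed, the left-hand side equals $0$, $\frac{38}{126}$, $\frac{96}{330}$ and $\frac{174}{715}$ for $g=4,5,6,7$. For $g\ge8$, it is less than $60/((2g-1)(2g-3))\le\frac{60}{195}$.

\emph{Terms of type C.} Here $1\le h\le g-1$, and the term is negative exactly when $k>k'$. If $h=1$, then $I=(2)$ and $k=2<k'$, so the term is positive. If $h=g-1$, then $b=2$ and $J$ is empty.

Terms of type A are positive. We now distinguish two cases.

\emph{The case $b\ge3$.} Since $n\le3g-6\le6g-16$, we have $4(n+1)\le3(X-4)$. The total weight of the outer terms is therefore at most
\[
2\omega_3\left(1+n_3+\frac{2n_2(n_2+1)}{X-4}\right)\le2\omega_3\left(1+\frac32n\right)\le\frac{18X-132}{(X-2)(X-3)}<1 .
\]
For a negative term of type C, put $h'=g-h$, so that $2\le h'\le g-2$. As $|I|\le 3h-2$,
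\[
k-k'\le5g-7h'-2,\qquad \binom{X-2}k\ge\binom n{|I|}\binom{2g-2}{2h-1}\ge\binom n{|I|}\binom{2g-2}3 .
\]
Let $y=2g-5$. By \eqref{LYM} and convexity, these terms have total weight at most
\[
\binom{2g-2}3^{-1}\int_{3/2}^\infty\max(5g-7x-2,0)\id x=\frac{75\,y^2}{28(y+1)(y+2)(y+3)}<\frac{75}{28(6+2\sqrt{11})}<0.22 .
\]
With \eqref{inner}, we conclude that $R>-(1+0.31+0.22)\cdot0.35^2>-0.188$.

\emph{The case $b=2$.} From \eqref{string}, we have $C(0,2)=\frac5{18}$ and $C(0^2,2^2)=C(0^3,2^3)=\frac{25}{81}$. Two groups of negative terms are cancelled by positive terms of $R$.

First, let $T(I,J)$ be a negative term of type C with $J$ non-empty. Then $T(J,I)$ is of type A, and its weight $2\omega_{k'}=2(k+1)\binom{X-2}k^{-1}$ is more than twice that of $T(I,J)$. Since $2\cdot0.27^2>\frac19$, the sum of the two terms is positive.

Second, consider the $n_2$ terms with $I=(2)$ and the $n_2$ terms with $J=(2)$. All of them are positive, and the two families are interchanged by $I\leftrightarrow J$, so none has been used yet. Their total weight is
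\[
V=n_2\left(\frac{2(X-6)}{(X-2)(X-3)}+2\omega_3\right)=\frac{2n_2X}{(X-2)(X-3)},
\]
and their sum is at least $\frac5{18}\cdot0.27\,V=0.075\,V$. The outer terms with $I=(2,2)$ or $J=(2,2)$ have total weight
\[
n_2(n_2-1)(\omega_4+\omega_5)=\frac{12(n_2-1)}{(X-4)(X-5)}\,V\le\frac{12(X-9)}{(X-4)(X-5)}\,V\le\frac23V,
\]
where the last step uses $(X-13)(X-14)\ge0$. Their sum is at least $-\frac23\cdot\frac{25}{81}\cdot0.35\,V\ge-0.073\,V$, so they are cancelled too.

The remaining negative terms are of three kinds. The term with $J$ empty has weight $(X-4)/(X-2)<1$, and its absolute value is less than $\frac13\cdot\frac5{18}$. The inner terms are covered by \eqref{inner}, and are absent when $g=4$. Finally, the outer terms with $I=(3)$ or $J=(3)$ each have a factor of genus one, and their total weight is
\[
2n_3(\omega_3+\omega_4)\le\frac{12X(X-2g)}{(X-2)(X-3)(X-4)}\le\begin{cases}0.8 & \text{if }\ g=4,\\ 0.53 & \text{if }\ g\ge5.\end{cases}
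\]
For $g=4$, we have $X\le15$, and the maximum is at $X=12$. For $g\ge5$, replace $X-2g$ by $X-10$. The quotient is then less than $12/X$, which suffices for $X\ge23$, and its maximum for $X\le22$ is $\frac{48}{91}$, at $X=16$. Consequently,
\[
-R<\begin{cases}\frac5{54}+0.8\cdot\frac13\cdot0.35<0.186 & \text{if }\ g=4,\\[3pt]
\frac5{54}+0.53\cdot\frac13\cdot0.35+0.31\cdot0.35^2<0.193 & \text{if }\ g\ge5.\end{cases}
\]
This completes the proof of Theorem \ref{WKthm}.

\section{Numerical examples}\label{numerics}

Table \ref{table1} lists all the primitive intersection numbers of genera two and three \cite{IZ}, ordered by the size of $C$. These are the initial cases of Theorem \ref{thm2}.

\begin{table}[!ht]
\centering
\begin{tabular}{cccc|cccc}
\hline
$g$ & $\bd$ & $\langle\tau_\bd\rangle$ & $C(\bd)$ & $g$ & $\bd$ & $\langle\tau_\bd\rangle$ & $C(\bd)$\\
\hline
2 & $(4)$ & $1/1152$ & 0.2431 & 3 & $(2,3,4)$ & $1121/241920$ & 0.2803\\
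2 & $(2,3)$ & $29/5760$ & 0.2611 & 3 & $(2^2,5)$ & $17/5760$ & 0.2806\\
2 & $(2^3)$ & $7/240$ & 0.2701 & 3 & $(3^3)$ & $583/96768$ & 0.2835\\
3 & $(7)$ & $1/82944$ & 0.2682 & 3 & $(2^3,4)$ & $53/1152$ & 0.2840\\
3 & $(4^2)$ & $607/1451520$ & 0.2732 & 3 & $(2^2,3^2)$ & $205/3456$ & 0.2848\\
3 & $(2,6)$ & $77/414720$ & 0.2753 & 3 & $(2^4,3)$ & $193/288$ & 0.2873\\
3 & $(3,5)$ & $503/1451520$ & 0.2767 & 3 & $(2^6)$ & $1225/144$ & 0.2894\\
\hline
\end{tabular}
\medskip
\caption{Primitive intersection numbers and their normalised values, rounded to four decimal places.}
\label{table1}
\end{table}

To illustrate \eqref{WKexp}, take $b=2$ and $\be=(2^4)$, so that $X=10$. The terms with $|I|=0,1,2,3,4$ contribute approximately $0.20838$, $0.04763$, $-0.08165$, $0.08165$ and $-0.06251$. Their sum, $0.19350$, agrees with $90\,(C(2^6)-C(2^4,3))$.

For the BGW numbers of genus four, \eqref{onepoint} and \eqref{BGWexp} give
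\[
\CT(3)\approx0.299072,\qquad \CT(1,2)\approx0.300816,\qquad \CT(1^3)\approx0.302218 .
\]
The two successive differences correspond to $\kappa\approx0.72$ and $\kappa\approx0.73$ in Theorem \ref{BGWthm}.

\end{document}
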